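\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\newenvironment{pf}{\par\noindent\underline{\emph{Proof}:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Classical-Quantum Correspondence and Painlev\'e Equations:\\ the General Solution of the Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Painlev\'e equations in the Calogero form are compatibility conditions for pairs of linear problems, one of which is a non-stationary Schr\"odinger equation. Zabrodin and Zotov asked which equations arise in this way. They recovered the Painlev\'e list from rational, hyperbolic and elliptic choices of one element $b$ of the Lax matrix. We solve this inverse problem for locally holomorphic data, with no ansatz for $b$ and no assumption on the form of the second order classical equation or of its Hamiltonian. Up to a natural equivalence, the quantum potential always belongs to one of five four-parameter Painlev\'e families. We also find all possible functions $b$. Besides the known ones and two cases with linear dynamics, there are three exceptional solutions, built from solutions of the heat equation with moving zeros. As an application, the Bloemendal--Vir\'ag equation for the Tracy--Widom distribution has a linear problem of this kind exactly when $\beta=2$ or $\beta=4$.
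\end{abstract}

\tableofcontents

\section{Introduction}

Since the works of R.~Fuchs and R.~Garnier \cite{Fuchs,Garnier}, the Painlev\'e equations ${\rm P_I}$--${\rm P_{VI}}$ have been studied through linear differential equations whose monodromy they preserve; the $2\times2$ matrix form is given in \cite{JM}. In suitable variables each of the six equations describes a particle in a time-dependent potential. This Calogero form is due to Yu.~Manin \cite{Manin}, A.~Levin and M.~Olshanetsky \cite{LO}, and K.~Takasaki \cite{Takasaki}. B.~Suleimanov \cite{Sul} noticed that the linear problems contain a quantization of the same Hamiltonians. A.~Zabrodin and A.~Zotov \cite{ZZ11,ZZ12} established this in the Calogero variables and named it the Quantum Painlev\'e-Calogero Correspondence. See \cite{CD} for another derivation for ${\rm P_{VI}}$.

We work with the scalar form of these linear problems:
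\begin{equation}\label{lin}
\left\{\begin{array}{l}
\Bigl(\half\p_x^2-\dfrac{b_x}{2b}\,\p_x+W\Bigr)\psi=0,\\[3mm]
\p_t\psi=\bigl(\half\p_x^2+U\bigr)\psi,
\end{array}\right.
\qquad U=V(x,t)-H,\qquad W=U-\frac{2\dot b-b_{xx}}{4b}.
\end{equation}
Here $b=b(x,u,t)$ is the upper right element of the Lax matrix, the dynamical variable $u=u(t)$ is its zero, and $H$ does not depend on $x$. A dot is the total time derivative, as is $\p_t$ acting on wave functions. On all other functions the index $t$ refers to the explicit time dependence. The function $\Psi=e^{\int H dt}\psi$ satisfies the Schr\"odinger equation
\begin{equation}\label{schr}
\p_t\Psi=\bigl(\half\p_x^2+V(x,t)\bigr)\Psi ,
\end{equation}
which does not contain $u$.

The inverse problem was posed in \cite{ZZ}. There it is assumed that $H=\half\dot u^2+h(u,t)$ and $\ddot u=-\p_uh$. The main theorem of \cite{ZZ} asserts that $b$ then equals $B(x-u,t)$ or $B(x-u,t)B(x+u,t)$, where $B$ solves the heat equation
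\begin{equation}\label{heat}
2\p_tB=\p_z^2B,
\end{equation}
and it gives a functional equation for $V$ in each case. These equations are solved in \cite{ZZ} for $B=z$, $e^{t/2}\sinh z$ and $\vartheta_1(z|2\pi it)$, which produces the Painlev\'e list. But (\ref{heat}) has an infinite-dimensional space of solutions, and it was left open whether other choices lead to other equations. I.~Rumanov \cite{Rum} later studied similar linear problems for general Fokker--Planck equations. He obtained many-body solutions for the quantum ${\rm P_{II}}$ equation, also from an ansatz. We are not aware of a classification in the literature.

{\bf The aim of this paper} is to find all solutions of the inverse problem. We drop the assumptions on the Hamiltonian and on the equation of motion.

\medskip\noindent{\bf Definition.} Let $V(x,t)$, $b(x,u,t)$, $H(u,v,t)$ and $F(u,v,t)$ be holomorphic near a base point with $x=u$, and let $b$ have a simple zero at $x=u$. These data form a \emph{correspondence} if, along every solution of
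$$\ddot u=F(u,\dot u,t),$$
the system (\ref{lin}) with $H=H(u,\dot u,t)$ has two linearly independent local solutions.

\medskip
As in \cite{ZZ}, the function $b$ does not depend on $\dot u$. Without this condition every potential would occur (Appendix A). We do not distinguish correspondences related by a renormalization $b\to e^{k(u,t)}b$, or by a change of variables $x\to\lambda(t)x+c(t)$, $dt\to\lambda^2dt$ with the accompanying gauge transformation. This \emph{equivalence} is written out in Section \ref{s-eq}.

The answer involves five families of potentials, with arbitrary complex constants $a_j$:
\begin{equation}\label{fam}
\begin{aligned}
V_{\rm II}&=a_1x+a_2x^2+a_3(x^3+\half tx)+a_4(x^4+tx^2),\\
V_{\rm III}&=e^{t}(a_1e^{2x}+a_2e^{-2x})+e^{2t}(a_3e^{4x}+a_4e^{-4x}),\\
V_{\rm IV}&=a_1x^{-2}+a_2x^2+a_3(x^4+2tx^2)+a_4(x^6+4tx^4+4t^2x^2),\\
V_{\rm V}&=a_1\sinh^{-2}x+a_2\cosh^{-2}x+a_3e^{2t}\cosh2x+a_4e^{4t}\cosh4x,\\
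V_{\rm VI}&=\textstyle\sum_{j=0}^3a_{j+1}\,\wp(x+\omega_j\,|\,2\pi it).
\end{aligned}
\end{equation}
The notation for elliptic functions is fixed in Appendix B. Our main result is the following.

\begin{theor}\label{main}
After an arbitrarily small shift of the base point, every correspondence is equivalent to one of the form
\begin{equation}\label{nf}
\begin{gathered}
b=b_1(x-w,t)\,b_2(x+w,t),\qquad u=w+\zeta(t),\\
H=\half\dot w^2+h(w,t),\qquad \ddot w=-\p_wh(w,t),
\end{gathered}
\end{equation}
where $\zeta(t)$ is a simple zero of $b_1(z,t)$ and one of the following holds.

\medskip\noindent{\bf 1.} $b_2=1$, $h=V$, and $(b_1,V)$ is
$$(z,\ V_{\rm II})\qquad\text{or}\qquad(e^{t/2}\sinh z,\ V_{\rm III}).$$

\noindent{\bf 2.} $b_2=b_1$, $h(w,t)=V(w,t)+\half\p_z^2\log b_1(z,t)\big|_{z=2w}$, and $(b_1,V)$ is
$$(z,\ V_{\rm IV}),\qquad(e^{t/2}\sinh z,\ V_{\rm V})\qquad\text{or}\qquad(\vartheta_1(z|2\pi it),\ V_{\rm VI}).$$

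\noindent{\bf 3. (Exceptional cases.)} $b_2=b_1$, $h=-V$, and $(b_1,V)$ is
$$\Bigl(z^2+t,\ \frac1{8x^2}\Bigr),\qquad\Bigl(e^{2t}\cosh2z-1,\ \frac1{2\sinh^22x}\Bigr)$$
or, with constants $(\mu,\nu)\ne(0,0)$,
$$\Bigl(\mu\,\vartheta_3(2z|8\pi it)+\nu\,\vartheta_2(2z|8\pi it),\ \ \half E_2(2x|4\pi it)\Bigr).$$

\noindent{\bf 4. (Linear cases.)} $b_2=1$ and $h=V$. Either $V=0$ and $b_1$ is any solution of (\ref{heat}) with a simple zero, or
$$b_1=t^{-3/2}z\,e^{-z^2/2t},\qquad V=t^{-2}(a_1x+a_2x^2).$$

\noindent Conversely, each entry of this list defines a correspondence.
\end{theor}

The proof consists of Propositions \ref{p-nf}--\ref{p-V} and the computations of Sections \ref{s-rat}--\ref{s-ell}. Cases 1 and 2 are the solutions found in \cite{ZZ}. The theorem shows that the Painlev\'e list is indeed characterized by the correspondence, as suggested there.

\begin{corol}\label{c1}
A potential $V$ occurs in a correspondence if and only if it is locally equivalent to a member of one of the families (\ref{fam}). The equation of motion is then linear or equivalent to $\ddot w=-\p_wh$, with $h$ in one of these families.
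\end{corol}

The functions $b$ of case 3 do not appear in \cite{ZZ}. They also show that the theorem of \cite{ZZ} needs a correction: in suitable variables the first of them satisfies all its hypotheses but not its conclusion (Appendix A).

A classification also gives non-existence results. A.~Bloemendal and B.~Vir\'ag \cite{BV} described the Tracy--Widom distribution with parameter $\beta>0$ by the equation
\begin{equation}\label{BV}
\Bigl(\p_t+\frac2\beta\,\p_x^2+(t-x^2)\p_x\Bigr){\cal F}=0 .
\end{equation}
Linear problems governed by ${\rm P_{II}}$ are known for it when $\beta=2,4$. The apparent absence of such a problem for $\beta=1$ is pointed out in \cite{Rum}.

\begin{corol}\label{c2}
Equation (\ref{BV}), brought to the form (\ref{schr}), admits a correspondence if and only if $\beta=2$ or $\beta=4$.
\end{corol}

Two ingredients of the proof come from earlier work. The factorization of $b$ by expansion in the velocity is the method of \cite{ZZ}. At a fixed time, our functional equation implies an inhomogeneous version of the equation for commuting differential operators of type $B_2$, studied by H.~Ochiai \cite{Ochiai} and T.~Oshima \cite{Oshima}. From that theory we borrow the ideas of continuing the potentials meromorphically and of deducing a symmetry from each pole; the statements we need are proved here. We combine them with the classical fact that a holomorphic solution of the heat equation is entire of order at most two in $z$. The problem then reduces to describing two discrete sets of zeros.

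Section 2 recalls the Painlev\'e potentials and defines the equivalence. In Section 3 we derive the functional equation and determine $b$. The potentials are computed in Sections 4--6. Appendix A contains the comparison with \cite{ZZ} and the proof of Corollary \ref{c2}. Appendix B collects formulas for elliptic functions.

\section{Quantum Painlev\'e-Calogero Correspondence}

\subsection{Summary}

For generic constants, the equation $\ddot w=-\p_wV_{\rm J}(w,t)$ is the Calogero form of ${\rm P_J}$, up to constant shifts and rescalings of $w$ and $t$ \cite{Takasaki,ZZ11,ZZ12}. The family $V_{\rm II}$ also contains ${\rm P_I}$, at $a_4=0$, $a_3\neq0$. Each family contains degenerate members as well, and these are included in all our statements.

In case 2 of Theorem \ref{main}, the difference $h-V$ equals, up to a function of $t$,
$$
-\frac1{8w^2},\qquad-\frac18\Bigl(\frac1{\sinh^2w}-\frac1{\cosh^2w}\Bigr),\qquad-\frac18\sum_{j=0}^3\wp(w+\omega_j),
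$$
respectively. Thus $h$ lies in the same family as $V$, with the shifts of parameters found in \cite{ZZ11,ZZ12}.

\subsection{Equivalence transformations}\label{s-eq}

The first transformation does not change $V$:
\begin{equation}\label{E1}
b\to e^{k(u,t)}b,\qquad H\to H-\half\dot k .
\end{equation}
The second is a standard point transformation of linear parabolic equations (see, e.g., \cite{Pop}). For holomorphic functions $\lambda(t)\ne0$, $c(t)$ and $\gamma(t)$, put
\begin{equation}\label{E2a}
\tilde t=\int\lambda^2dt,\qquad\tilde x=\lambda x+c,\qquad\Psi=e^{\chi}\tilde\Psi,\qquad
\chi=\frac{\dot\lambda}{2\lambda}x^2+\frac{\dot c}{\lambda}x+\gamma .
\end{equation}
Then (\ref{schr}) becomes the same equation in $\tilde x,\tilde t$ with the potential $\tilde V$ given by
\begin{equation}\label{E2b}
\lambda^2\tilde V=V+\half(\chi_{xx}+\chi_x^2)-\chi_t .
\end{equation}
The remaining data transform as
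\begin{equation}\label{E2c}
\tilde u=\lambda u+c,\qquad b=\lambda e^{2\chi}\,\tilde b,\qquad H=\lambda^2\tilde H .
\end{equation}
By Lemma \ref{l-comp}(iii) below, both transformations map correspondences to correspondences. Equivalence is the relation they generate. In particular, one may add the same function of $t$ to $V$ and $H$.

\section{The Scalar Linear Problems and Functional Equations}

Put $\vf=\log b$ and
$$N=U-W=\half\dot\vf-\tfrac14(\vf_{xx}+\vf_x^2).$$

\begin{lemma}\label{l-comp}
Along a given trajectory, in a neighborhood of a point where $b\neq0$, the following are equivalent:
\begin{itemize}
\item[(i)] the system (\ref{lin}) has two linearly independent solutions;
\item[(ii)] $2\dot W+N_{xx}-2\vf_{xx}W-\vf_xU_x=0$;
\item[(iii)] equation (\ref{schr}) has two solutions with Wronskian $b\,e^{2\int Hdt}$.
\end{itemize}
\end{lemma}

\begin{pf}
The system (\ref{lin}) is the same as
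$$\psi_{xx}=\vf_x\psi_x-2W\psi,\qquad\p_t\psi=\half\vf_x\psi_x+N\psi .$$
Compute $\p_t(\psi_{xx})-\p_x^2(\p_t\psi)$ from these equations. The coefficient of $\psi_x$ vanishes by the definition of $N$, and the coefficient of $\psi$ is minus the left side of (ii). So (i) is equivalent to (ii) by the Frobenius theorem.

The Wronskian $\Delta$ of two solutions of this pair satisfies
$$\Delta_x=\vf_x\Delta,\qquad\dot\Delta=\bigl(2N+\half\vf_{xx}+\half\vf_x^2\bigr)\Delta=\dot\vf\,\Delta .$$
Hence (i) implies (iii). Conversely, two solutions of $\p_t\psi=(\half\p_x^2+U)\psi$ with Wronskian $b$ satisfy the above pair with some $\hat W$ and $\hat N=U-\hat W$ in place of $W$ and $N$. The same formula for $\dot\Delta$ gives $\hat N=N$.
\end{pf}

Write $v=\dot u$ and $E=\vf_t-\half(\vf_{xx}+\vf_x^2)$, so that $2N=v\vf_u+E$. Condition (ii) becomes
\begin{equation}\label{master}
v^2\vf_{uu}+F\vf_u-2H\vf_{xx}+2\dot H+vC_1+C_0=0,
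\end{equation}
where $\dot H=H_t+vH_u+FH_v$ and
\begin{align*}
C_1&=2\vf_{ut}-(\vf_{xu}+\vf_x\vf_u)_x,\\
C_0&=E_t-\half E_{xx}-\vf_{xx}E-2V_t+\vf_xV_x+2\vf_{xx}V .
\end{align*}
A trajectory passes through every point $(u,v,t)$, so (\ref{master}) is an identity in the four variables $x,u,v,t$. The functions $C_0$ and $C_1$ do not depend on $v$.

For a product $b=b_1(x-w,t)b_2(x+w,t)$ we use the notation
$$f=\p_z\log b_1,\qquad g=\p_z\log b_2,\qquad P=-f',\qquad Q=-g' .$$
A prime is the derivative in the spatial argument. Unless shown otherwise, $f,P$ are evaluated at $x-w$, the functions $g,Q$ at $x+w$, the potential $V$ at $x$, and $h$ at $w$. If $b_2$ solves (\ref{heat}), then
\begin{equation}\label{burg}
g_t=\half g''+gg',\qquad Q_t=\half Q''+gQ'-Q^2,
\end{equation}
and likewise for $b_1$.

\begin{predl}\label{p-nf}
Every correspondence is equivalent to one of the form (\ref{nf}) in which $b_1$ and $b_2$ solve (\ref{heat}). Data of this form are a correspondence if and only if
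\begin{equation}\label{FE}
\boxed{\ \Phi:=V_t-h_t-\half f\,(V'+h')-\half g\,(V'-h')+(P+Q)(V-h)-\half PQ=0.\ }
\end{equation}
\end{predl}

\begin{pf}
\emph{Step 1.} Write $\vf=\log s+r$, where $s=x-u$ and $r$ is holomorphic. By (\ref{E1}) we may assume that $r_x=r_u$ at $x=u$. Then $\vf_{xu}+\vf_x\vf_u$ is regular at $x=u$, and hence so is $C_1$. Also $\vf_{xx}$ and $\vf_{uu}$ equal $-s^{-2}+O(1)$, while $\vf_u=-s^{-1}+O(1)$. The polar part of (\ref{master}) therefore shows that
$$(2H-v^2)s^{-2}-Fs^{-1}$$
does not depend on $v$. Thus $H=\half v^2+h_0(u,t)$ and $F=F(u,t)$.

Now (\ref{master}) is a quadratic polynomial in $v$. The coefficients of $v^2$ and $v$ give
\begin{equation}\label{v2v1}
\vf_{uu}=\vf_{xx},\qquad C_1=-2(\p_uh_0+F).
\end{equation}
By the first equation, $b=b_1(x-u,t)b_2(x+u,t)$ with $b_1(0,t)=0$. Define $q_k(z,t)$ by $\p_tb_k=\half b_k''+q_kb_k$. Then
\begin{equation}\label{C1q}
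C_1=2q_2'(x+u)-2q_1'(x-u).
\end{equation}
By (\ref{v2v1}) this does not depend on $x$, so $q_1''(x-u)=q_2''(x+u)$. Hence
$$q_k=\alpha(t)z^2+\alpha_k(t)z+\alpha_k^0(t),$$
with the same $\alpha$ for $k=1,2$.

\emph{Step 2.} Apply (\ref{E2a}), (\ref{E2b}) to the equation for $b_k$, with functions $\lambda,c_k,\gamma_k$ and the corresponding $\chi_k$. The new potential $\tilde q_k$ vanishes if
$$
\frac d{dt}\frac{\dot\lambda}{\lambda}=\frac{\dot\lambda^2}{\lambda^2}+2\alpha,\qquad
\frac d{dt}\frac{\dot c_k}{\lambda}=\frac{\dot\lambda\dot c_k}{\lambda^2}+\alpha_k,\qquad
\dot\gamma_k=\frac{\dot\lambda}{2\lambda}+\frac{\dot c_k^2}{2\lambda^2}+\alpha_k^0 .
$$
These equations are locally solvable with one $\lambda$ for both values of $k$. So $b_k=e^{\chi_k}\tilde b_k(\lambda z+c_k,\tilde t)$, where $\tilde b_k$ solves (\ref{heat}). Put
$$c=\half(c_1+c_2),\qquad\tilde x=\lambda x+c,\qquad w=\lambda u+\half(c_2-c_1).$$
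Then $\lambda(x-u)+c_1=\tilde x-w$ and $\lambda(x+u)+c_2=\tilde x+w$. Moreover $\chi_1(x-u)+\chi_2(x+u)-2\chi(x)$ does not depend on $x$. After (\ref{E2c}) and (\ref{E1}) we therefore have $\tilde b=\tilde b_1(\tilde x-w)\tilde b_2(\tilde x+w)$ and $\tilde u=w+c_1$, where $c_1$ is a simple zero of $\tilde b_1$. We drop the tildes and call this zero $\zeta$.

\emph{Step 3.} The derivation of (\ref{master}) applies equally with $w$ in place of $u$ and $v=\dot w$. Now $\vf_{ww}=\vf_{xx}=-P-Q$ and $C_1=0$. The polar part at $x=w+\zeta$ gives, as before, $H=\half v^2+h(w,t)$ and $F=F(w,t)$. The coefficient of $v$ gives $F=-h'$. Finally $E=-fg$, and (\ref{burg}) yields $E_t-\half E_{xx}-\vf_{xx}E=PQ$. With these values the left side of (\ref{master}) equals $-2\Phi$. This proves both assertions.
\end{pf}

From now on all correspondences have the form given by Proposition \ref{p-nf}.

\subsection{Analytic continuation}

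\begin{lemma}\label{l-heat}
Let $B\not\equiv0$ be a solution of (\ref{heat}), holomorphic near $(z_0,t_0)$. Then, for $t$ in a disc around $t_0$:
\begin{itemize}
\item[(i)] $B$ extends holomorphically to all $z\in\CC$, and $B(\cdot,t)$ has order at most two;
\item[(ii)] $B$ is determined by $B(\cdot,t_1)$ for any single $t_1$;
\item[(iii)] outside a countable set of times, all zeros of $B(\cdot,t)$ are simple;
\item[(iv)] at a simple zero $\zeta(t)$ one has $(B'/B)(\zeta+s,t)=s^{-1}-\dot\zeta+O(s)$.
\end{itemize}
\end{lemma}

\begin{pf}
We have $\p_z^{2n}B=2^n\p_t^nB$, which gives (ii). By the Cauchy inequalities in $t$, the derivatives $\p_z^{2n}B$ and $\p_z^{2n+1}B$ at $z_0$ are bounded by $C^{n+1}n!$. Since $n!/(2n)!\le1/n!$, the Taylor series in $z$ converges everywhere and is $O(e^{C'|z|^2})$. This proves (i).

If the analytic set $B=B'=0$ is uncountable, it contains a curve. By (ii) this curve does not lie in a line $t={\rm const}$, so it contains a graph $z=\zeta(t)$. Along the graph,
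$$\frac d{dt}B^{(n)}=\dot\zeta B^{(n+1)}+\half B^{(n+2)} .$$
By induction all $B^{(n)}$ vanish there, a contradiction. This proves (iii). The same formula with $n=0$ gives (iv).
\end{pf}

Call a time $t$ \emph{regular} if $b_1(\cdot,t)$ and $b_2(\cdot,t)$ have only simple zeros, and denote the sets of these zeros by $Z_1$ and $Z_2$. Then $P$ and $Q$ are meromorphic on $\CC$, with principal parts $(z-\zeta)^{-2}$ at the points $\zeta$ of $Z_1$ and $Z_2$ respectively. The set $Z_1$ is not empty.

Step 2 above can be repeated with $q_1=q_2=0$ and arbitrary initial values of $\lambda,\dot\lambda,c_k,\dot c_k,\gamma_k,\tilde t$. Together with Lemma \ref{l-heat}(ii), this gives a way to recognize $b_1$ and $b_2$ from a single moment of time.

\begin{lemma}\label{l-norm}
Let $B_1,B_2$ solve (\ref{heat}). Suppose that for some times $t_1,\tilde t_1$ and some constants with $\lambda K_1K_2\neq0$,
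$$b_k(z,t_1)=K_k\,e^{Az^2+A_kz}B_k(\lambda z+c_k,\tilde t_1),\qquad k=1,2 .$$
Then near $t_1$ the correspondence is equivalent to one with $b_1=B_1$ and $b_2=B_2$.
\end{lemma}

Note that $A$ and $\lambda$ must be the same for both factors.

Put $M=\vf_{xw}=P(x-w)-Q(x+w)$. Applying $\p_x\p_w$ to (\ref{FE}) removes the time derivatives:
\begin{equation}\label{frozen}
M(V''-h'')+3M_xV'-3M_wh'+2M_{xx}(V-h)=P''Q-PQ'' .
\end{equation}
With zero on the right, this is the $B_2$ equation of \cite{Ochiai,Oshima}.

\begin{lemma}\label{l-mer}
At a regular time, $V$ and $h$ extend meromorphically to $\CC$, and:
\begin{itemize}
\item[(i)] for every $\zeta\in Z_1$,
\begin{equation}\label{rel}
V(w+\zeta)-h(w)=\half Q(2w+\zeta);
\end{equation}
\item[(ii)] if $V$ has a pole at $x_*$, then $P(x_*-w)=Q(x_*+w)$ for all $w$;
\item[(iii)] if $h$ has a pole at $w_*$, then $P(x-w_*)=Q(x+w_*)$ for all $x$.
\end{itemize}
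\end{lemma}

\begin{pf}
Differentiating (\ref{FE}) in $w$ and multiplying by $M$, we get
$$\p_x(M^2V)=MR,\qquad R=-2h_t'+\p_w\bigl(\vf_wh'+2\vf_{xx}h-PQ\bigr).$$
Let $w$ range over a small disc around its base value. Then $M$ and $R$ are defined for all $x\in\CC$ and are holomorphic away from $x-w\in Z_1$ and $x+w\in Z_2$. Also $M(\cdot,w)\not\equiv0$, since it has a pole at $x=u$.

Suppose $V$ has been continued meromorphically along a path up to, but not including, a point $x_1$. The displayed identity persists under this continuation. Choose $w$ in the disc with $x_1-w\notin Z_1$ and $x_1+w\notin Z_2$. Then $MR$ is holomorphic near $x_1$, so $M^2V$ extends holomorphically and $V$ extends meromorphically. By the monodromy theorem, $V$ is meromorphic on $\CC$.

The fourth order pole of (\ref{frozen}) along $x-w=\zeta$ comes only from $P''\,(2V-2h-Q)$. Its cancellation is (\ref{rel}). For the zero $\zeta$ in (\ref{nf}), this shows that $h$ is meromorphic on $\CC$. So (\ref{frozen}) holds on $\CC^2$, and (\ref{rel}) follows for all $\zeta\in Z_1$.

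If $V$ has a pole of order $n$ at $x_*$, only $MV''$ can contribute a pole of order $n+2$ along $x=x_*$. Hence $M(x_*,w)\equiv0$, which is (ii). The proof of (iii) is the same.
\end{pf}

\begin{lemma}\label{l-par}
At a regular time, let meromorphic functions $V,h$ satisfy (\ref{frozen}) with zero right side, and let $V$ be non-constant. Then for every $\zeta\in Z_1$ we have $h(w)=V(w+\zeta)$, and $P(\zeta+s)$ is even in $s$.
\end{lemma}

\begin{pf}
The first claim again follows from the fourth order pole. Put
$$x=m+\half s,\qquad w=m-\zeta-\half s,\qquad D=V(m+\half s)-V(m-\half s).$$
The equation becomes
\begin{equation}\label{Deq}
4PD_{ss}+6P'D_s+2P''D=QD_{mm}+3Q'D_m+2Q''D,
\end{equation}
where $P=P(\zeta+s)$ and $Q=Q(2m-\zeta)$. Since $D$ is odd in $s$, so is the right side. The odd part of $P(\zeta+s)$ has no pole at $s=0$. If it is not zero, it starts with $ps^n$, where $p\ne0$ and $n\ge1$. The even part of (\ref{Deq}) then starts with $2n(n+2)p\,V'(m)s^{n-1}$, and so $V'\equiv0$, a contradiction.
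\end{pf}

After multiplication by a constant, any discrete subgroup $\Lambda\subset\CC$ is $\{0\}$, $i\pi\ZZ$ or $\ZZ+\tau\ZZ$. In these three cases we put
$$\sigma(z)=z,\quad\sinh z,\quad\vartheta_1(z|\tau),\qquad\qquad\rho(z)=z^{-2},\quad\sinh^{-2}z,\quad E_2(z|\tau).$$
Thus $\sigma$ has order at most two and simple zeros exactly on $\Lambda$. The function $\rho=-(\log\sigma)''$ is even and $\Lambda$-periodic. By Hadamard's theorem, two entire functions of order at most two with the same zeros differ by the exponential of a polynomial of degree at most two.

Fix a regular time $t_1$ close to the base time. There are two cases, according to whether $Z_2$ is empty.

\subsection{One factor with zeros}

\begin{predl}\label{p-one}
If $Z_2=\emptyset$, the correspondence is equivalent either to case 4 of Theorem \ref{main}, or to one with $b_2=1$, $h=V$ and $b_1=z$ or $b_1=e^{t/2}\sinh z$. Both entries of case 4 are correspondences.
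\end{predl}

\begin{pf}
By Hadamard's theorem $\log b_2(\cdot,t_1)$ is a polynomial of degree at most two. The transformation of Step 2 with suitable initial data makes $b_2(\cdot,t_1)=1$, and then $b_2\equiv1$. Now $Q=0$ and the right side of (\ref{frozen}) vanishes.

If $V'\equiv0$, then $h=V$ by (\ref{rel}), and we can make both zero. Equation (\ref{FE}) then holds for every $b_1$. This is the first linear case.

Otherwise move $t_1$ slightly, so that it is regular and $V(\cdot,t_1)$ is not constant. By Lemma \ref{l-mer}(ii), $V$ is entire. By (\ref{rel}), all differences of points of $Z_1$ are periods of $V$. The periods of a non-constant entire function form a trivial or infinite cyclic group, so $Z_1$ lies in an arithmetic progression. By Lemma \ref{l-par}, $Z_1$ is symmetric about each of its points. If $Z_1$ has more than one point, repeated reflections of two nearest points generate a full progression, and by minimality of the distance this is all of $Z_1$.

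Hence $Z_1$ is a point or a full progression. Using Hadamard's theorem and a transformation which keeps $b_2=1$, we arrive at
$$b_1(z,t_1)=\sigma(z)e^{-pz^2/2},\qquad P=\rho+p,\qquad\sigma=z\ \text{ or }\ \sinh z,$$
with a constant $p$. If $p=0$, Lemma \ref{l-norm} gives $b_1=z$ or $b_1=e^{t/2}\sinh z$, and $h=V$ by (\ref{rel}).

Let $\sigma=\sinh z$. Then $V=\sum_nv_ne^{2nx}$, with $v_n\neq0$ for some $n\ne0$. The coefficient of $e^{2nm}$ in (\ref{Deq}) gives
$$2n^2P\sinh ns+3nP'\cosh ns+P''\sinh ns=0 .$$
Letting $s\to+\infty$, we get $p=0$.

It remains to consider $\sigma=z$, $p\ne0$. Substitute $P=s^{-2}+p$ and
$$D=\sum_{n\ \rm odd}\frac{V^{(n)}(m)}{2^{n-1}n!}\,s^n$$
into (\ref{Deq}). For odd $n\ge3$, the coefficient of $s^{n-2}$ gives $V^{(n+2)}=-4n(n+2)p\,V^{(n)}$. In particular,
$$V^{(5)}=-60p\,V''',\qquad V^{(7)}=-140p\,V^{(5)} .$$
These two equations force $V'''=0$. By Lemma \ref{l-norm} with $\tilde t_1=1/p$, we may take $b_1=t^{-3/2}ze^{-z^2/2t}$. Then $P=s^{-2}+1/t$, and the same argument gives $V'''=0$ at all nearby times. For a quadratic $V=h$ and $f=1/s-s/t$ one finds
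$$\Phi=s\bigl(V_t'(m)+2t^{-1}V'(m)\bigr).$$
So $\Phi=0$ exactly when $t^2V'$ is independent of $t$. This is the second linear case.
\end{pf}

\subsection{Two factors with zeros}

\begin{predl}\label{p-two}
If $Z_2\ne\emptyset$, the correspondence is equivalent to one with $b_1=b_2=B$, where $B$ is one of the six functions in cases 2 and 3 of Theorem \ref{main}. In case 3, $B$ is a multiple of $\sigma(z-\delta)\sigma(z+\delta)$, where $\delta=\delta(t)$, and one may assume $4\delta\notin\Lambda$.
\end{predl}

\begin{pf}
Take $\zeta\in Z_1$ and $\zeta'\in Z_2$. The right side of (\ref{rel}) has a pole at $w=\half(\zeta'-\zeta)$. Hence $h$ has a pole at this point, or $V$ has a pole at $\half(\zeta+\zeta')$. By Lemma \ref{l-mer}(ii),(iii),
\begin{equation}\label{sym}
Q(\zeta'+s)=P(\zeta+\epsilon s)\quad\text{for all }s,\qquad\text{with }\epsilon=1\text{ or }\epsilon=-1 .
\end{equation}

Fix $\zeta'$, and let $\Lambda$ be the group of periods of $P$. It is discrete, and we rescale it to the standard form. The set $Z_1$ is $\Lambda$-invariant. By (\ref{sym}), two points of $Z_1$ with the same $\epsilon$ differ by a period of $P$. Therefore $Z_1$ consists of one or two cosets of $\Lambda$:
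$$Z_1=z_1+\Lambda\qquad\text{or}\qquad Z_1=z_1\pm\delta+\Lambda,\quad2\delta\notin\Lambda .$$
By Hadamard's theorem, for some constant $p$,
$$P(z_1+s)=\rho(s)+p\qquad\text{or}\qquad P(z_1+s)=\rho(s-\delta)+\rho(s+\delta)+p .$$
In the second case $4\delta\notin\Lambda$, since otherwise $2\delta$ would be a period of $P$.

In both cases $P(z_1+s)$ is even, so (\ref{sym}) shows that $Q(z_2+s)=P(z_1+s)$ for some $z_2$. Integrating twice, we obtain, for $k=1,2$,
$$b_k(z_k+s,t_1)=K_k\,e^{-ps^2/2+A_ks}\,S(s),$$
where $S(s)=\sigma(s)$ or $S(s)=\sigma(s-\delta)\sigma(s+\delta)$.

By Lemma \ref{l-norm}, it remains to exhibit a solution of (\ref{heat}) which at some time is proportional to $S$. For $S=\sigma$, the three functions of case 2 do this, with $\tau=2\pi it$ in the elliptic case. For the product, the three functions of case 3 do this:
\begin{itemize}
\item $z^2+t=(z-\delta)(z+\delta)$ when $t=-\delta^2$;
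\item $e^{2t}\cosh2z-1=2e^{2t}\sinh(z-\delta)\sinh(z+\delta)$ when $e^{-2t}=\cosh2\delta$, and $\cosh2\delta\ne0$ because $4\delta\notin i\pi\ZZ$;
\item in the elliptic case one uses (\ref{prod}) with $\tau=4\pi it$.
\end{itemize}
The same formulas give the product form at nearby times, where the open condition $4\delta\notin\Lambda$ persists.
\end{pf}

For given $b_1$ and $b_2$, equation (\ref{FE}) is linear and inhomogeneous in $(V,h)$. We first find a particular solution.

\begin{predl}\label{p-part}
Let $b_1=b_2=B$. If $B$ is one of the functions of case 2, then
$$V=0,\qquad h=-\half\rho(2w)$$
solves (\ref{FE}). If $B$ is one of the functions of case 3, then
$$V=\half\rho(2x),\qquad h=-\half\rho(2w)$$
solves (\ref{FE}). If $4\delta\notin\Lambda$, the latter solution is unique up to adding the same function of $t$ to $V$ and $h$.
\end{predl}

\begin{pf}
We have $P=Q=\rho(z)$ in case 2 and $P=Q=\rho(z-\delta)+\rho(z+\delta)$ in case 3. In both cases $f=g$ is odd, and (\ref{rel}) holds for all $\zeta\in Z_1$ and all $t$. Fix a regular $t$ and a generic $w$, and regard $\Phi$ as a meromorphic function of $x$.

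\emph{The points $x=\pm w+\zeta$.} Put $s=x-w-\zeta$, $\p_s=\half(\p_x-\p_w)$ and $G=V-h-\half Q$. Then
\begin{equation}\label{PhiG}
\Phi=V_t-h_t-\p_s(fG)-\half g\,(V'-h')+Q\,(V-h).
\end{equation}
By (\ref{rel}), $G$ vanishes at $s=0$, so $\Phi$ is regular there. Differentiating (\ref{rel}) in $w$ and $t$, we find at $s=0$
$$V'-h'=Q',\qquad V''-h''=2Q'',\qquad V_t-h_t=\half Q_t-\half\dot\zeta\,(V'+h').$$
By Lemma \ref{l-heat}(iv),
$$\p_s(fG)\big|_{s=0}=-\dot\zeta\,G_s+\half G_{ss}=-\half\dot\zeta\,(V'+h')+\tfrac14Q'' .$$
Hence, by (\ref{burg}),
$$\Phi\big|_{s=0}=\half\bigl(Q_t-\half Q''-gQ'+Q^2\bigr)=0 .$$
Since $\Phi$ is even in $w$, it is also regular at $x=-w+\zeta$.

\emph{Periodicity.} Let $\omega=\omega(t)\in\Lambda$. The difference $f(z+\omega)-f(z)$ is constant in $z$, and it equals $-\dot\omega$ by Lemma \ref{l-heat}(iv). So under $x\to x+\omega$ the function $\vf_x=f+g$ changes by $-2\dot\omega$, while $\vf_w=g-f$ is unchanged. The periodicity of $V$ gives $V_t(x+\omega)=V_t(x)-\dot\omega V'(x)$. Therefore
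$$\Phi=\bigl(V_t-\half\vf_xV'-\vf_{xx}V\bigr)-\bigl(h_t-\half\vf_wh'-\vf_{xx}h\bigr)-\half PQ$$
is $\Lambda$-periodic in $x$.

\emph{The poles of $V$.} These occur only in case 3, at $x_*=\half\omega$ with $\omega\in\Lambda$. With $\xi=x-x_*$,
$$V=\frac1{8\xi^2}+O(1),\qquad V_t=-\dot x_*V'+O(1).$$
By the oddness and quasi-periodicity of $f$,
$$\vf_x+2\dot x_*=f(x_*-w+\xi)-f(x_*-w-\xi)=K\xi+O(\xi^3)$$
for some $K$. So the singular part of $\Phi$ is $K/(8\xi^2)-K/(8\xi^2)=0$.

Thus $\Phi$ is entire and $\Lambda$-periodic. For $\Lambda=\{0\}$ it is bounded as $x\to\infty$, and for $\Lambda=i\pi\ZZ$ it is bounded as ${\rm Re}\,x\to\pm\infty$. In all cases it is constant in $x$, and it vanishes at $x=w+\zeta$. Hence $\Phi=0$.

\emph{Uniqueness.} At each regular time, the difference of two solutions is meromorphic and satisfies (\ref{frozen}) with zero right side. If $4\delta\notin\Lambda$, the function $P(\delta+s)=\rho(s)+\rho(s+2\delta)$ is not even. By Lemma \ref{l-par}, the two potentials $V$ differ by a function of $t$. By (\ref{rel}), the two potentials $h$ differ by the same function.
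\end{pf}

\subsection{The equation for the potential}

Five cases remain, namely the functions $b$ in cases 1 and 2 of Theorem \ref{main}. By (\ref{rel}) with $\zeta=0$, we have $h(w)=V(w)-\half Q(2w)$. After subtracting the particular solution of Proposition \ref{p-part}, which is not needed when $b_2=1$, equation (\ref{FE}) becomes
\begin{equation}\label{hom}
L:=V_t(x)-V_t(w)-\half\vf_xV'(x)+\half\vf_wV'(w)-\vf_{xx}\bigl(V(x)-V(w)\bigr)=0 .
\end{equation}
This is the functional equation of \cite{ZZ}. We solve it in all five cases by one argument.

In each case $b$ equals $X(x)-X(w)$, multiplied by a function of $(x,t)$ and a function of $(w,t)$. The function $X$ and the coefficient $f_1$ in $f(s)=s^{-1}+f_1s+\dots$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$b_1$&$b_2$&$X(x)$&$f_1$&$g(z)$&family\\ \hline
$z$&$1$&$x$&$0$&$0$&$V_{\rm II}$\\ \hline
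$e^{t/2}\sinh z$&$1$&$e^{2x}$&$1/3$&$0$&$V_{\rm III}$\\ \hline
$z$&$b_1$&$x^2$&$0$&$1/z$&$V_{\rm IV}$\\ \hline
$e^{t/2}\sinh z$&$b_1$&$\cosh2x$&$1/3$&$\coth z$&$V_{\rm V}$\\ \hline
$\vartheta_1(z|2\pi it)$&$b_1$&$\wp(x)$&$-2\eta$&$E_1(z)$&$V_{\rm VI}$\\ \hline
\end{tabular}
\end{center}

\begin{predl}\label{p-V}
A potential $V$ solves (\ref{hom}) if and only if both of the following hold:
\begin{itemize}
\item[(a)] for each $t$, $X'(x)^2\,V(x)$ is a polynomial in $X$ of degree at most four;
\item[(b)] $V_t-{\cal T}V$ does not depend on $x$, where ${\cal T}=\frac1{12}\p_x^2+\half g(2x)\p_x+2f_1$.
\end{itemize}
Modulo functions of $t$, the solutions form a space of dimension at most four.
\end{predl}

\begin{pf}
Work near a point where $X'\ne0$. Write $X'^2V=\pi_0(X)$ with a holomorphic function $\pi_0$, and put $X=X(x)$, $Y=X(w)$, $d=X-Y$. Then $M=X'(x)X'(w)/d^2$. A direct computation gives
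$$
\p_x(MV'+2M_xV)=\p_x\bigl(M^{-1}\p_x(M^2V)\bigr)
=X'(x)X'(w)\Bigl(\frac{\pi_0''(X)}{d^2}-\frac{6\pi_0'(X)}{d^3}+\frac{12\pi_0(X)}{d^4}\Bigr).
$$
The expression $-2\p_x\p_wL$ is this one minus the same with $x$ and $w$ interchanged. So $\p_x\p_wL=0$ is equivalent to
$$
d^2\bigl(\pi_0''(X)-\pi_0''(Y)\bigr)-6d\bigl(\pi_0'(X)+\pi_0'(Y)\bigr)+12\bigl(\pi_0(X)-\pi_0(Y)\bigr)=0 .
$$
The Taylor expansion of the left side at $X=Y$ is
$$\sum_{n\ge5}(n-3)(n-4)\,\pi_0^{(n)}(Y)\,\frac{d^n}{n!}.$$
Hence $\p_x\p_wL=0$ is equivalent to (a).

Next put $x=m+\half s$, $w=m-\half s$ and $D=V(x)-V(w)$. As in (\ref{PhiG}),
$$L=D_t-\p_s(fD)-\half g(2m)D_m-g'(2m)D=s\,\p_m(V_t-{\cal T}V)(m)+O(s^3).$$
If (a) holds, $L$ is a sum of a function of $x$ and a function of $w$, and it vanishes at $x=w$. So $L=k(x)-k(w)$ with $k'=\p_x(V_t-{\cal T}V)$. Thus, given (a), the equation $L=0$ is equivalent to (b).

In each row of the table $X'^2$ is a polynomial in $X$ of degree at most three. So (a) defines, at each time, a five-dimensional space containing the constants. Condition (b) determines all time derivatives of $V'$ at $t_1$ from $V'(\cdot,t_1)$. The bound on the dimension follows.
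\end{pf}

It is therefore enough to check that the four terms of each family (\ref{fam}) satisfy (a) and (b). They are clearly independent modulo functions of $t$.

\section{Rational Solutions}\label{s-rat}

\subsection{The case $b=x-w$}

Condition (a) says that $V$ is a polynomial of degree at most four, and ${\cal T}=\frac1{12}\p_x^2$. Since ${\cal T}x^3=\half x$ and ${\cal T}x^4=x^2$, the functions
$$x,\qquad x^2,\qquad x^3+\half tx,\qquad x^4+tx^2$$
satisfy (b). We obtain $V_{\rm II}$.

\subsection{The case $b=(x-w)(x+w)$}

Here $X'^2=4X$, so (a) allows the span of $x^{-2},1,x^2,x^4,x^6$. We have ${\cal T}x^n=\frac1{12}n(n+2)x^{n-2}$. Hence
$$x^{-2},\qquad x^2,\qquad x^4+2tx^2,\qquad x^6+4tx^4+4t^2x^2$$
satisfy (b). We obtain $V_{\rm IV}$.

\subsection{The exceptional case}

For $B=z^2+t$, Proposition \ref{p-part} gives
$$b=\bigl((x-w)^2+t\bigr)\bigl((x+w)^2+t\bigr),\qquad V=\frac1{8x^2},\qquad\ddot w=-\frac1{4w^3}.$$
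Both $V$ and $h=-V$ belong to the family $V_{\rm IV}$.

\section{Hyperbolic Solutions}\label{s-hyp}

\subsection{The case $b=e^{t/2}\sinh(x-w)$}

Here $X'^2=4X^2$, so (a) allows the span of $e^{2nx}$ with $|n|\le2$. We have ${\cal T}e^{2nx}=\frac13(n^2+2)e^{2nx}$. Hence $e^{t\pm2x}$ and $e^{2t\pm4x}$ satisfy (b). We obtain $V_{\rm III}$.

\subsection{The case $b=e^t\sinh(x-w)\sinh(x+w)$}

Here $X'^2=4(X^2-1)$. Condition (a) allows the span of $1$, $\cosh2x$, $\cosh4x$ and
$$\sinh^{-2}x=\frac2{X-1},\qquad\cosh^{-2}x=\frac2{X+1}.$$
For ${\cal T}=\frac1{12}\p_x^2+\half\coth2x\,\p_x+\frac23$ one finds
\begin{gather*}
{\cal T}\sinh^{-2}x={\cal T}\cosh^{-2}x=0,\\
{\cal T}\cosh2x=2\cosh2x,\qquad{\cal T}\cosh4x=4\cosh4x+2 .
\end{gather*}
We obtain $V_{\rm V}$.

\subsection{The exceptional case}

For $B=e^{2t}\cosh2z-1$, Proposition \ref{p-part} gives
$$V=\frac1{2\sinh^22x}=\frac18\Bigl(\frac1{\sinh^2x}-\frac1{\cosh^2x}\Bigr),\qquad h=-V .$$
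Both potentials belong to the family $V_{\rm V}$.

\section{Elliptic Solutions}\label{s-ell}

\subsection{The case $b=\vartheta_1(x-w|2\pi it)\,\vartheta_1(x+w|2\pi it)$}

The value $X=\wp(x)$ in the table comes from (\ref{wpdiff}). By (\ref{wpeq}) and (\ref{wphalf}), the four functions $V=\wp(x+\omega_j)$ satisfy (a).

To check (b), write $\omega_j=\half(n'+n\tau)$ with integers $n,n'$, and put $z=x+\omega_j$. Since $\tau=2\pi it$,
$$V_t=\wp_t(z)+\pi in\,\wp'(z),\qquad E_1(2x)=E_1(2z)+2\pi in .$$
The terms with $n$ cancel in $V_t-{\cal T}V$. Using (\ref{dupl}), we get
$$V_t-{\cal T}V=\wp_t-\tfrac13\wp''-E_1\wp'+4\eta\,\wp ,$$
with all functions evaluated at $z$. Equation (\ref{burg}) for $Q=\wp+2\eta$ shows that, up to a function of $t$,
$$\wp_t=\half\wp''+E_1\wp'-\wp^2-4\eta\,\wp .$$
So $V_t-{\cal T}V$ equals $\frac16\wp''-\wp^2$ up to a function of $t$, and by (\ref{wpeq}) it does not depend on $x$. We obtain $V_{\rm VI}$.

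\subsection{The exceptional case}

For $B=\mu\vartheta_3(2z|8\pi it)+\nu\vartheta_2(2z|8\pi it)$ the lattice has modulus $4\pi it$. Proposition \ref{p-part} gives $V=\half E_2(2x|4\pi it)$ and $h=-V$. By (\ref{landen}), up to a function of $t$,
$$V=\tfrac18\bigl(\wp(x|2\pi it)+\wp(x+\half|2\pi it)\bigr).$$
Both potentials belong to the family $V_{\rm VI}$. They do not depend on the ratio $\mu:\nu$, so this particular ${\rm P_{VI}}$ equation has a one-parameter family of linear problems of the form (\ref{lin}).

\medskip
This completes the proof of Theorem \ref{main}. Proposition \ref{p-nf} gives the form (\ref{nf}), Propositions \ref{p-one} and \ref{p-two} list the functions $b$, and Propositions \ref{p-one}, \ref{p-part} and \ref{p-V} determine the potentials. Every entry of the list has been shown to satisfy (\ref{FE}), which is the converse statement.

Corollary \ref{c1} follows as well. In cases 1--3 both $V$ and $h$ lie in the families (\ref{fam}), up to functions of $t$. In case 4 the equation of motion is linear, and $V$ is a polynomial of degree at most two. Such a potential is equivalent to zero by Step 2 of the proof of Proposition \ref{p-nf}.

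\section*{Appendix A: Special Cases}
\addcontentsline{toc}{section}{Appendix A: Special Cases}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Comparison with the theorem of Zabrodin and Zotov}

We refer to the arXiv version of \cite{ZZ}. Let $\delta=\sqrt{-t}$. Take the rational exceptional solution with $\zeta=\delta$ as the transformed data in (\ref{E2a})--(\ref{E2c}), with $\lambda=1$, $c=\delta$, $\gamma=0$. The original data are then
\begin{gather*}
b=B(x-u,t)\,B(x+u,t),\qquad B(z,t)=z(z+2\delta)\,e^{\dot\delta z},\\
V=\frac1{8(x+\delta)^2}+\ddot\delta\,x-\half\dot\delta^2,\qquad H=\half\dot u^2-\frac1{8u^2},\qquad\ddot u=-\frac1{4u^3}.
\end{gather*}
They satisfy the hypotheses of Theorem 1 of \cite{ZZ}. However,
$$2\p_tB=B''+(2\ddot\delta\,z-\dot\delta^2)B,$$
so $B$ does not solve the heat equation. Also the classical potential differs from $V(u)+\half(\log B)''(2u)$ by a non-zero term linear in $u$.

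The reason is visible in (\ref{C1q}). Under the hypotheses of \cite{ZZ} one has $q_1'(x-u)=q_2'(x+u)$. There both sides are set to zero, although they may equal a non-zero function of $t$.

There is a second difference. In \cite{ZZ} the terms of (\ref{FE}) without $V$ are cancelled by an identity stated for all odd solutions of (\ref{heat}) with a simple zero at the origin. In fact the term $PQ$ is a strong restriction on $b$. For example, $b_1=b_2=z^3+3tz$ admits no potential at all, by Proposition \ref{p-two}.

\subsection*{Functions $b$ depending on the velocity}

Rumanov \cite{Rum} observed that every Fokker--Planck equation can be included in a Lax pair. The following version of this remark shows why $b$ must not depend on $\dot u$ in our definition.

Let $V$ be any potential holomorphic near $(x_0,0)$. By the Cauchy--Kovalevskaya theorem, (\ref{schr}) has solutions with the following data at $x=x_0$:
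$$\Psi_1=1,\quad\p_x\Psi_1=0,\qquad\Psi_2=\half t,\quad\p_x\Psi_2=\varepsilon_0+\varepsilon_1t .$$
Their Wronskian $b$ satisfies $b=\varepsilon_0+\varepsilon_1t$ and $b_x=1$ at $x_0$. For small $\varepsilon_0,\varepsilon_1$ it has a simple zero
$$u=x_0-\varepsilon_0-\varepsilon_1t+O(|\varepsilon|^2).$$
So $(u,\dot u)$ can replace $(\varepsilon_0,\varepsilon_1)$ as coordinates. Then $u$ obeys a second order equation, $b=b(x,u,\dot u,t)$, and (\ref{lin}) is compatible with $H=0$ by Lemma \ref{l-comp}.

\subsection*{The Bloemendal--Vir\'ag equation}

We prove Corollary \ref{c2}. Put $\kappa=\beta/2$. As in \cite{Rum}, a rescaling of both variables turns (\ref{BV}) into
$$\bigl(\kappa\p_T+\p_x^2+(T-x^2)\p_x\bigr){\cal F}=0 .$$
The substitution ${\cal F}=e^{x^3/6-Tx/2}\Psi$, $T=-\half\kappa t$ gives (\ref{schr}). Up to a function of $t$, the potential is
\begin{equation}\label{Vk}
V=-\tfrac18(x^4+\kappa tx^2)+\tfrac14(2-\kappa)x .
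\end{equation}
It belongs to $V_{\rm II}$ for $\kappa=1$ and to $V_{\rm IV}$ for $\kappa=2$.

Conversely, suppose that (\ref{Vk}) is related by (\ref{E2b}) to a member $\tilde V$ of the families (\ref{fam}). Then $\tilde V$ is a polynomial of degree four. So it is either $V_{\rm II}$ with $a_4\ne0$, or $V_{\rm IV}$ with $a_1=a_4=0$ and $a_3\ne0$. In both cases its coefficients of $\tilde x^4$ and $\tilde x^3$ are constant. If the first of them is $a$, the coefficient of $\tilde x^2$ is $na\tilde t+{\rm const}$, with $n=1$ or $n=2$ respectively.

Comparing the terms $x^4$ in (\ref{E2b}) gives $a\lambda^6=-\frac18$, so $\lambda$ is constant. Comparing the terms $x^3$ shows that $c$ is constant. Hence $\chi$ does not depend on $x$, and $\tilde t=\lambda^2t+{\rm const}$. The terms $tx^2$ now give $na\lambda^6=-\frac18\kappa$. Thus $\kappa=n$, that is, $\beta=2$ or $\beta=4$. \hfill$\square$

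\medskip
The linear problems of \cite{Rum} for even $\beta\ge6$ involve more dynamical variables, so they are not correspondences in our sense.

\section*{Appendix B: Elliptic Functions}
\addcontentsline{toc}{section}{Appendix B: Elliptic Functions}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

The formulas below are classical; see \cite{WW}. For ${\rm Im}\,\tau>0$,
\begin{gather*}
\vartheta_3(z|\tau)=\sum_{k\in\ZZ}e^{\pi i\tau k^2+2\pi ikz},\qquad
\vartheta_2(z|\tau)=\sum_{k\in\ZZ+1/2}e^{\pi i\tau k^2+2\pi ikz},\\
\vartheta_1(z|\tau)=-\vartheta_2(z+\half|\tau).
\end{gather*}
They satisfy $4\pi i\,\p_\tau\vartheta_a=\p_z^2\vartheta_a$. Hence $\vartheta_1(z|2\pi it)$, $\vartheta_2(2z|8\pi it)$ and $\vartheta_3(2z|8\pi it)$ solve (\ref{heat}). We use the product formula
\begin{equation}\label{prod}
\vartheta_1(z-\delta|\tau)\vartheta_1(z+\delta|\tau)=\vartheta_2(2\delta|2\tau)\vartheta_3(2z|2\tau)-\vartheta_3(2\delta|2\tau)\vartheta_2(2z|2\tau).
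\end{equation}
The ratio of the two coefficients on the right is a non-constant elliptic function of $\delta$. So every non-zero combination of $\vartheta_3(2z|2\tau)$ and $\vartheta_2(2z|2\tau)$ is a multiple of such a product.

The Weierstrass function $\wp(z|\tau)$ has periods $1$ and $\tau$. We put $\omega_0=0$, $\omega_1=\half$, $\omega_2=\half(1+\tau)$, $\omega_3=\half\tau$, and $e_j=\wp(\omega_j)$ for $j=1,2,3$. The Eisenstein functions are
$$E_1=\p_z\log\vartheta_1=z^{-1}-2\eta z+\dots,\qquad E_2=-E_1'=\wp+2\eta,$$
where $\eta$ depends only on $\tau$. One has $E_1(z+1)=E_1(z)$ and $E_1(z+\tau)=E_1(z)-2\pi i$. With $\{j,k,l\}=\{1,2,3\}$,
\begin{gather}
\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad\wp''=6\wp^2-\half g_2,\label{wpeq}\\
\wp(z+\omega_j)=e_j+\frac{(e_j-e_k)(e_j-e_l)}{\wp(z)-e_j},\label{wphalf}\\
\vartheta_1'(0)^2\,\vartheta_1(x-w)\vartheta_1(x+w)=\vartheta_1^2(x)\vartheta_1^2(w)\bigl(\wp(w)-\wp(x)\bigr),\label{wpdiff}\\
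E_1(2z)=2E_1(z)+\frac{\wp''(z)}{2\wp'(z)},\qquad4\wp(2z)=\sum_{j=0}^3\wp(z+\omega_j),\label{dupl}\\
4\wp(2z|2\tau)=\wp(z|\tau)+\wp(z+\half|\tau)-e_1 .\label{landen}
\end{gather}

\end{document}
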